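# A Unitary BPS Spectrum for HyperKähler Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a space of BPS states to the Higgs branch of any gauge theory with eight supercharges and connected gauge group. The definition uses no resolution. We prove that this space is the BPS sector of a unique sum of unitary short and semi-short representations of $\mathfrak{osp}(4^*|4)$. When a generic Fayet–Iliopoulos parameter smooths the Higgs branch, the space is canonically the sheaf cohomology whose Euler character is the index of Barns-Graham and Dorey. That index therefore satisfies every constraint of unitarity, and the cohomology determines all the multiplicities, including those which cancel in the index. For any cone with a projective symplectic resolution, we also show that each cohomology group is independent of the resolution. For one $SO(2N)$ instanton, where no such resolution exists, we recover the chiral primaries of the $(2,0)$ theory of type $D_N$.

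## 1 Introduction

A supersymmetric particle on a hyperKähler cone with a triholomorphic homothety has the superconformal symmetry $\mathfrak{osp}(4^*|4)$ [1]. The main examples are Higgs branches of gauge theories with eight supercharges. These include instanton moduli spaces, whose quantum mechanics is expected to describe the six-dimensional $(2,0)$ theory on a null circle [2]. Apart from flat space the cones are singular, so a prescription is needed before states can be counted.

Barns-Graham and Dorey [3] replaced a cone $X$ of quaternionic dimension $d_H$ by a projective symplectic resolution $Y$, and took the algebraic cohomology groups $H^q(Y,\Omega^p)$ as the BPS states. Their index is

$$
\mathcal Z=\sum_{p,q}(-1)^{p+q}\Big(\frac y\tau\Big)^{p-d_H}\operatorname{tr}_{H^q(Y,\Omega^p)}\big(\tau^R Z\big),\tag{1.1}
$$

where $R$ generates the scaling action and $Z$ lies in the maximal torus of the flavour group $G_H$. They conjectured that $\mathcal Z$ does not depend on $Y$. In examples with isolated fixed points they checked several conditions that an index of unitary representations must obey. They left aside the positivity condition for the multiplets $S(n+1,n)$.

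Dorey and Zhao [4] later proved two necessary conditions more generally: symmetry under $y\to1/y$, and regularity at $\tau=0$. Arbesfeld, Kool and Laarakker [5] proved that (1.1) is invariant under wall crossing for instanton moduli space, and note that this extends to all smooth Nakajima quiver varieties. Related results on elliptic genera are in [6]. Tighe [7] discusses whether direct images of forms depend on the resolution.

Three questions remain. Are the regulated states those of a unitary superconformal spectrum? Which multiplets are hidden by the signs in (1.1)? What replaces (1.1) when there is no symplectic resolution?

We answer these for Higgs branches. Let $G$ be a connected reductive group and $M$ a symplectic representation. We define a graded space $\mathcal B(G,M)$, consisting of the classes in an explicit complex that vanish once one moves out along the Coulomb branch. Our results are the following.

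1. For every $(G,M)$, the space $\mathcal B$ is the BPS sector of a unique direct sum of unitary short and semi-short multiplets (Theorem 2).
2. If $G$ acts freely on the semistable zeros of the moment map, with quotient $Y$, then $\mathcal B^{p,q}\cong H^q(Y,\Omega^p)$ canonically (Theorem 3). This covers all Nakajima quiver varieties with generic stability. Nothing is assumed about fixed points.
3. For an arbitrary cone, the representation $H^q(Y,\Omega^p)$ is the same for all projective symplectic resolutions (Theorem 4). This proves the conjecture of [3] in full, and degree by degree.

The first two results are the main ones. Their geometric content is a vanishing theorem for smooth Higgs branches:

$$
H^q(Y,\Omega^p)_R=0\qquad\text{for } R<p-q.\tag{1.2}
$$

This is the unitarity bound for the $\mathfrak{su}(2)$ R-symmetry, which the resolution breaks. It is not a formal property of conical symplectic resolutions, and Section 4.3 shows that it fails if $R$ is mixed with a flavour symmetry. For the Springer resolution it can be read off from Bezrukavnikov and Lachowska [8], where $R-p+q$ is a degree in Hochschild cohomology, or from the Koszul property in [9]. We know of no earlier proof for general quiver varieties.

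Several ingredients are borrowed. The cubic potential and the nilpotent support condition are familiar from topological BPS cohomology, through Davison's support lemma [10] and later work [11, 12, 13]. In particular, [13] uses the image of cohomology with supports. Those theories are analogues of our $R=0$ sector, whereas we need coherent cohomology in all weights. The proof of Theorem 3 adapts the Atiyah–Bott–Kirwan argument [14] and Teleman's weight calculation [15]. The need to remove Coulomb branch states from gauged quantum mechanics is well known in instanton counting [16].

As in [3], the framework is cohomological. We do not construct a Hamiltonian on the singular cone, and we say nothing about long multiplets. When there is no resolution, $\mathcal B$ is an invariant of the gauge theory, and we do not claim that it depends only on the variety.

Section 2 defines $\mathcal B$ and localises the calculation to nilpotent orbits. Section 3 contains the theorems and Section 4 gives examples. Supporting proofs are in the appendices.

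## 2 The BPS spectrum

The even part of $\mathfrak{osp}(4^*|4)$ is $\mathfrak{so}(2,1)\oplus\mathfrak{su}(2)\oplus\mathfrak{usp}(4)$, with Cartan generators $\mathbb L_0$, $\mathbb J_3$ and $\mathbb M,\mathbb N$. Put $\mathbb T=-\mathbb M-2\mathbb J_3$. A state is *BPS* if $\mathbb L_0=\mathbb T-\mathbb M$. The BPS states carry an action of the little group $\mathfrak{su}(1|2)$, which commutes with $\mathbb M$ and has Cartan generators $\mathbb T,\mathbb N$.

For integers $t\ge n\ge0$, let $\mathsf V_{t,n}$ be the irreducible representation of the little group whose lowest $\mathbb T$-eigenspace has eigenvalue $t$ and spin $n/2$. With $\chi_n=y^n+y^{n-2}+\dots+y^{-n}$ and $\chi_{-1}=0$, its supercharacter is

$$
\mathcal I_{n,n}=\tau^n(\chi_n-\tau\chi_{n-1}),\qquad 
\mathcal I_{t,n}=\tau^t(1-\tau y)(1-\tau/y)\chi_n\quad(t>n).\tag{2.1}
$$

**Theorem 1** (Singleton; see [17, Section 3]). *The unitary irreducible lowest weight representations with BPS states are the following.*

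| Multiplet | Range | Dimension of primary | BPS states |
|---|---|---|---|
| $S(m,n)$ | $m\ge n\ge0$ | $2m$ | $\mathsf V_{m,n}$, starting at level 0 |
| $SS(j,m-1,n)$ | $m>n\ge0,\ 2j\in\mathbb Z_{\ge0}$ | $2(j+m)$ | $\mathsf V_{m+2j+1,n}$, starting at level 1 |

In both rows the BPS condition gives $\mathbb M=-m$. The index forgets this charge. Keeping it leads to a simple criterion, proved in Appendix A.

**Lemma 1.** *Let $B$ be a representation of the little group with a commuting operator $\mathbb M$. Suppose $B$ is a direct sum of finite-dimensional joint eigenspaces of $\mathbb M$ and $\mathbb T$, with integer eigenvalues. Then $B$ is the BPS sector of a direct sum of the multiplets in Theorem 1 if and only if all its weights obey*

$$
|\mathbb N|\le-\mathbb M\le\mathbb T.\tag{2.2}
$$

*The sum is unique, and is determined by the weights of $B$.*

The dictionary with the degrees in (1.1) is

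$$
\mathbb M=q-d_H,\qquad \mathbb N=p-d_H,\qquad\mathbb T=R-\mathbb N.\tag{2.3}
$$

We also write $J=\mathbb T+\mathbb M=R-p+q$. Since the weights are symmetric under $\mathbb N\to-\mathbb N$, condition (2.2) is equivalent to

$$
p\ge q\qquad\text{and}\qquad J\ge0.\tag{2.4}
$$

We now define our space of states. Let $G$ be a connected complex reductive group of dimension $c$. Let $(M,\omega)$ be a symplectic representation of dimension $2n_H$, and set $d_H=n_H-c$. The flavour group $G_H$ is the centraliser of $G$ in $Sp(M)$. The moment map $\mu$ defines a cubic potential on $V=M\oplus\mathfrak g$,

$$
W(x,\phi)=\langle\mu(x),\phi\rangle=\tfrac12\omega(\phi x,x).
$$

Introduce a second variable $\sigma\in\mathfrak g$, and let $\iota_\sigma$ be contraction with the vector field that it generates on $V$. Using polynomial forms, put

$$
C=\big(\mathbb C[\sigma]\otimes\Omega^\bullet(V)\big)^G,\qquad Q=\iota_\sigma+\mathrm dW\wedge.\tag{2.5}
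$$

Invariance of $W$ gives $Q^2=0$. One may think of $\sigma$ and $\phi$ as complex scalars in the vector multiplet, although no proof relies on this. With $\psi=\mathrm dx$ and $\eta=\mathrm d\phi$, we have $Q=Q_0+Q_1$, where

$$
Q_0=\omega(\phi x,\psi)+[\sigma,\phi]\cdot\partial_\eta,\qquad Q_1=(\sigma x)\cdot\partial_\psi+\langle\mu(x),\eta\rangle.
$$

Let $\nu_x,\nu_\psi,\nu_\sigma,\nu_\phi,\nu_\eta$ be the degrees in the five sets of variables. Define

$$
p=\nu_\sigma-\nu_\phi+\nu_\psi-c,\qquad q=\nu_\sigma+\nu_\phi+\nu_\eta-c,\qquad R=\nu_x+\nu_\psi-2\nu_\phi-2\nu_\eta,\tag{2.6}
$$

and define $\mathbb M,\mathbb N,\mathbb T$ by (2.3). Then $J=\nu_x-\nu_\eta$. The operator $Q$ preserves $p$ and $R$, and raises $q$ and $J$ by one. The subspace of $C$ with given $q$ and $J$ is finite-dimensional.

**Lemma 2.** *The little group acts on $C$ by differential operators, with Cartan generators $\mathbb T,\mathbb N$. The action supercommutes with $Q$, $\mathbb M$ and $G_H$.*

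The generators are given in Appendix A.

The cohomology $H(C)$ still contains states that spread over the Coulomb branch. To exclude them, let $f_1,\dots,f_r$ be homogeneous generators of the invariant polynomials in $\phi$. Their common zero set is the nilpotent cone $\mathcal N$. Cohomology with supports in $\{\phi\in\mathcal N\}$ is computed by the Čech complex

$$
C_{\rm nil}=\Big[\,C\to\bigoplus_iC[f_i^{-1}]\to\dots\to C[(f_1\cdots f_r)^{-1}]\,\Big].\tag{2.7}
$$

Its Čech degree $k$ is added to both $q$ and $J$. Projection to the first term is a map of complexes $C_{\rm nil}\to C$.

**Definition 1.** The *BPS space* of the gauge theory is

$$
\mathcal B(G,M)=\operatorname{Im}\big(H(C_{\rm nil})\to H(C)\big).
$$

Equivalently, $\mathcal B$ is the kernel of restriction to the open set where $\phi$ is not nilpotent. Call an element *torsion* if it is killed by a power of every $f_i$. All elements of $\mathcal B$ are torsion.

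Differential operators extend uniquely to localisations. The little group therefore acts on (2.7), and $\mathcal B$ is a subrepresentation of $H(C)$. This is so even though the little group rotates $\phi$ into $\sigma$.

### 2.1 Localisation

We compute $H(C_{\rm nil})$ one nilpotent orbit at a time. For each orbit $O_e=G\cdot e$, complete $e$ to an $\mathfrak{sl}_2$-triple with semisimple element $h$. Write $\mathfrak g^e$ and $M^e$ for the kernels of $e$, and $N_e=\mathfrak g/[\mathfrak g,e]$ for the normal space to the orbit. The centraliser of $e$ is $K_e\ltimes\exp\mathfrak u_e$, where $K_e$ is the reductive centraliser of the triple.

The eigenvalues of $h$ are non-negative on $\mathfrak g^e$ and $M^e$, at least one on $\mathfrak u_e$, and non-positive on $N_e$. Let $\kappa_e=\dim N_e$, and let $\rho_e$ be the rank of $e$ on $M$.

**Proposition 1.** *(i) $H(C_{\rm nil})$ vanishes unless $p\ge q$ and $J\ge0$.*

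*(ii) Its $R=0$ part is isomorphic to*

$$
\bigoplus_{O_e}\big(\mathbb C[\mathfrak k_e]\otimes\det(M/M^e)^*\big)^{K_e},\tag{2.8}
$$

*where a polynomial of degree $l$ has $p=q=l+\tfrac12\rho_e-\dim O_e$.*

*Proof.* We use a succession of spectral sequences. All their differentials preserve $p$ and $R$ and raise $J$ by one.

First filter by $\nu_x-\nu_\psi$, which is bounded at fixed $J$. It is raised by $Q_1$, and preserved by $Q_0$ and the Čech differential. On the first page we may therefore drop $Q_1$.

Next filter the support $\mathcal N$ by its finitely many orbits. Recall that the local cohomology of the structure sheaf along a smooth subvariety of codimension $\kappa$ lies in degree $\kappa$. If $N$ is the normal bundle, the order of pole gives an increasing exhaustive filtration with quotients

$$
\det N\otimes\operatorname{Sym}^lN,\qquad l\ge0.\tag{2.9}
$$

The invariant cohomology of an equivariant complex on $O_e$ is the cohomology of the centraliser with coefficients in the fibre at $e$. This is the $K_e$-invariant part of the Lie algebra cohomology of $\mathfrak u_e$, computed with the cochains $\Lambda\mathfrak u_e^*$.

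In the fibre at $\phi=e$, the operator $Q_0$ is a Koszul differential of linear forms. Its cohomology is

$$
\mathbb C[\mathfrak g^e]\otimes\Lambda N_e^*\otimes\mathbb C[M^e]\otimes\Lambda(M^e)^*\otimes\det(M/M^e)^*.
$$

Since $\det N_e\otimes\Lambda N_e^*\cong\Lambda N_e$, the spectral sequences start from

$$
\bigoplus_{O_e}\Big(\Lambda\mathfrak u_e^*\otimes\operatorname{Sym}N_e\otimes\Lambda N_e\otimes\mathbb C[\mathfrak g^e]\otimes\mathbb C[M^e]\otimes\Lambda(M^e)^*\otimes\det(M/M^e)^*\Big)^{K_e}.\tag{2.10}
$$

We need the gradings of (2.10). Now $k$ is $\kappa_e$ plus the degree in $\Lambda\mathfrak u_e^*$, and

$$
J=\nu_x-\nu_\eta+k,\qquad p-q=\nu_\psi-2\nu_\phi-\nu_\eta-k.
$$

The scaling $\phi\mapsto t^2\phi$ measures $2\nu_\phi$, but it moves $e$. Compose it with $t^{-h}\in G$. The composite fixes $e$, and acts in the same way on invariants. Thus a coordinate dual to an $h$-eigenvector of eigenvalue $a$ contributes $-a$ to $2\nu_\phi$. A normal coordinate of $\phi$ itself contributes a further $2$.

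Consider first the ground state of (2.10), in which the first six factors are $1$. It has $k=\nu_\eta=\kappa_e$ and $\nu_\psi=\rho_e$. By $\mathfrak{sl}_2$ theory, $h$ has trace $-\rho_e$ on $M/M^e$. The $h$-weights of $\det N_e$ and of the product of the $\eta$'s cancel, so $2\nu_\phi=\rho_e-2\kappa_e$. Hence

$$
J=0,\qquad p=q=\tfrac12\rho_e+\kappa_e-c=\tfrac12\rho_e-\dim O_e.
$$

A generator of one of the six factors, whose $h$-eigenvalue has absolute value $a$, adds the following amounts.

| Factor | $J$ | $p-q$ |
|---|---|---|
| $\Lambda\mathfrak u_e^*$ (here $a\ge1$) | $1$ | $a-1$ |
| $\operatorname{Sym}N_e$ (raises the order of pole) | $0$ | $a+2$ |
| $\Lambda N_e$ (removes an $\eta$) | $1$ | $a+1$ |
| $\mathbb C[\mathfrak g^e]$ (adds a $\sigma$) | $0$ | $a$ |
| $\mathbb C[M^e]$ (adds an $x$) | $1$ | $a$ |
| $\Lambda(M^e)^*$ (adds a $\psi$) | $0$ | $a+1$ |

All entries are non-negative, which proves (i).

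Since $R=J+(p-q)$, the only generators with $R=0$ are the components of $\sigma$ with $a=0$. These are the coordinates on $\mathfrak k_e$, and each raises $p$ and $q$ by one. The $R=0$ part of (2.10) is therefore (2.8). It lies entirely in $J=0$, so all differentials vanish on it. This proves (ii). ∎

## 3 Properties of the BPS spectrum

### 3.1 Unitarity

**Theorem 2.** *For every $(G,M)$, the space $\mathcal B(G,M)$ is the BPS sector of a unique direct sum*

$$
\bigoplus_{m\ge n}N^{(m,n)}\otimes S(m,n)\ \oplus\ \bigoplus_{j,\ m>n}N^{(j,m-1,n)}\otimes SS(j,m-1,n),
$$

*in which the multiplicities are finite-dimensional representations of $G_H$. For $q=d_H-m$, their characters are determined by*

$$
\operatorname{tr}_{\mathcal B^{\bullet,q}}\big((-1)^{p+q}\tau^{\mathbb T}y^{\mathbb N}Z\big)
=\sum_{n\le m}(-1)^{m-n}N^{(m,n)}(Z)\,\mathcal I_{m,n}+\sum_{j,\ n<m}(-1)^{m-n}N^{(j,m-1,n)}(Z)\,\mathcal I_{m+2j+1,n}.\tag{3.1}
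$$

*Proof.* As a subrepresentation of $H(C)$, the space $\mathcal B$ has finite-dimensional joint eigenspaces of $\mathbb M$ and $\mathbb T$. As a quotient of $H(C_{\rm nil})$, it obeys (2.4) by Proposition 1. So Lemma 1 applies. The group $G_H$ commutes with the little group, and hence acts on the multiplicity spaces.

Formula (3.1) follows from Theorem 1. The characters $\mathcal I_{t,n}$ in it have distinct lowest terms $\tau^t\chi_n$, so their coefficients can be read off uniquely. ∎

By (2.2), only finitely many $q$ contribute to each power of $\tau$. Summing (3.1) over $q$ therefore defines a superconformal index for every $(G,M)$.

From (2.1), $\mathsf V_{m,m}$ has exactly one state with $R=0$, and the other $\mathsf V_{t,n}$ have none. The $1/2$-BPS multiplets are thus counted by

$$
N^{(m,m)}=\mathcal B^{q,q}_{R=0},\qquad q=d_H-m.\tag{3.2}
$$

### 3.2 Comparison with the resolved space

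Let $\zeta$ be a character of $G$, playing the role of the real Fayet–Iliopoulos parameter. A superscript ss denotes $\zeta$-semistable points.

**Theorem 3.** *Suppose that $G$ acts freely on $\mu^{-1}(0)^{\rm ss}$, and let $Y=\mu^{-1}(0)^{\rm ss}/G$. Then restriction to $V^{\rm ss}$ gives isomorphisms*

$$
\mathcal B^{p,q}(G,M)\ \cong\ H^q(Y,\Omega^p),
$$

*compatible with $R$ and $G_H$.*

We first localise the complex (2.5). For a smooth $G$-variety $U$ with an invariant function $W$, let

$$
\mathcal K_U=\big(\mathbb C[\mathfrak g]\otimes\Omega^\bullet_U,\ \iota_\sigma+\mathrm dW\wedge\big).
$$

Here $\sigma$ has degree two and one-forms have degree one. Write $H_G(U)$ for the equivariant hypercohomology. Then $H_G(V)=H(C)$, with total degree $p+q+2c$. For $U\subset V$, tensoring with the Čech complex of the $f_i$ defines $H_G^{\rm nil}(U)$.

Without the term $\mathrm dW$, the complex $\mathcal K_U$ is the exterior algebra of the cotangent complex $\Omega^1_U\to\mathfrak g^*$ of the stack $[U/G]$. Filtering by exterior degree shows that $H_G(U)$ depends only on this stack and on $W$. In particular, if $U\to U/G$ is a principal bundle, $H_G(U)$ is the hypercohomology of $(\Omega^\bullet_{U/G},\mathrm dW\wedge)$.

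We use the Hesselink–Kirwan–Ness stratification, in the form given in [18] for a representation and a character. The unstable locus of $V$ is a finite union of smooth invariant strata. They can be removed one at a time, each being closed in what remains. Each stratum has the form

$$
\Sigma\cong G\times_P(F\times V_+).\tag{3.3}
$$

Here $\lambda$ is a destabilising cocharacter, and $V=V_-\oplus V_0\oplus V_+$ according to the sign of its weights. The subgroup $P$ is the parabolic of non-negative weights, with Levi factor $G_\lambda$. The set $F\subset V_0$ is the semistable locus for a certain character of $G_\lambda$.

**Lemma 3.** *Let $U\subset V$ be invariant and open, and let $\Sigma$ be a stratum that is closed in $U$. Then*

$$
0\to H_{G_\lambda}(F)\to H_G(U)\to H_G(U\setminus\Sigma)\to0
$$

*is an exact sequence of $\mathbb C[f_1,\dots,f_r]$-modules, and likewise for $H^{\rm nil}$. The module $H_{G_\lambda}(F)$ has no non-zero torsion element.*

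The proof is in Appendix B. The reason behind it is that $H_{G_\lambda}(F)$ is free over the components of $\sigma$ and $\phi$ along $\lambda$, which are flat directions of the Coulomb branch.

*Proof of Theorem 3.* We begin by computing $H_G(V^{\rm ss})$. Where $\mathrm dW\ne0$, contraction with a local vector field $v$ such that $v(W)=1$ is a contracting homotopy for $\mathcal K$. So we may replace $V^{\rm ss}$ by any invariant open neighbourhood of its critical locus.

The critical equations are $\mu(x)=0$ and $\phi x=0$. Suppose they hold and $x$ is unstable. Apply (3.3) to the representation $M$. After conjugation, the stabiliser of $x$ lies in $P$, so $\phi\in\mathfrak p$. Then $\lambda$ also destabilises $(x,\phi)$. If instead $x$ is semistable, freeness forces $\phi=0$. The critical locus in $V^{\rm ss}$ is therefore $\mu^{-1}(0)^{\rm ss}\times\{0\}$. All the $f_i$ vanish there, so

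$$
H_G^{\rm nil}(V^{\rm ss})=H_G(V^{\rm ss}).\tag{3.4}
$$

Let $M^\circ\subset M^{\rm ss}$ be the open set of points with trivial stabiliser and orbit closed in $M^{\rm ss}$. It contains $\mu^{-1}(0)^{\rm ss}$, and it is a principal bundle over $M^\circ/G$. We use the neighbourhood $M^\circ\times\mathfrak g$, whose quotient is the adjoint bundle over $M^\circ/G$. The moment map is a section of the dual bundle, and it vanishes transversally along $Y$.

In a local frame, $W=\sum_a\mu_a\phi^a$, and the $2c$ functions $\mu_a,\phi^a$ are normal coordinates to $Y$. So $\mathrm dW\wedge$ is a Koszul differential, whose cohomology sheaves are represented by

$$
\alpha\wedge\prod_{a=1}^c\mathrm d\mu_a\,\mathrm d\phi^a,\qquad\alpha\in\Omega^\bullet_Y.
$$

Along $Y$ the product is independent of the frame. It is $G_H$-invariant and has $R=0$.

On the quotient, the grading $p$ of (2.6) is the form degree, minus the degree in $\phi$ and $\mathrm d\phi$, minus $c$. On the displayed class it equals the degree of $\alpha$. For each $p$ there is thus a single cohomology sheaf, namely $\Omega_Y^p$ in degree $p+2c$. Hence

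$$
H_G(V^{\rm ss})^{p,q}=H^q(Y,\Omega^p).
$$

Now remove the strata one at a time. By Lemma 3 and (3.4), $H(C_{\rm nil})$ surjects onto $H_G(V^{\rm ss})$. This map factors through $\mathcal B$, so $\mathcal B\to H_G(V^{\rm ss})$ is surjective. The kernel of $H(C)\to H_G(V^{\rm ss})$ is an iterated extension of the modules $H_{G_\lambda}(F)$, so it has no non-zero torsion element. Since $\mathcal B$ is torsion, $\mathcal B\to H_G(V^{\rm ss})$ is also injective. ∎

The space $\mathcal B$ does not involve $\zeta$. Theorem 3 therefore gives canonical isomorphisms between the cohomology groups in any two chambers.

**Corollary 1.** *Let $Y$ be as in Theorem 3.*

*(i) The vanishing theorem (1.2) holds.*

*(ii) The index (1.1) is the index of a unitary $\mathfrak{osp}(4^*|4)$ spectrum. In particular, minus the coefficient of $\mathcal I_{n+1,n}$ is the character of a representation of $G_H$.*

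*(iii) The $1/2$-BPS multiplicities are $N^{(m,m)}=H^{2(d_H-m)}(Y,\mathbb C)$.*

*Proof.* Parts (i) and (ii) combine Theorems 2 and 3, since only $S(n+1,n)$ contains $\mathsf V_{n+1,n}$. For (iii), the $R=0$ part of the Hodge–de Rham spectral sequence converges to $H^*(Y,\mathbb C)$. By (2.4) it is supported on $p=q$, so it degenerates. Now apply (3.2). ∎

Part (iii) was obtained in [3] for quiver varieties with isolated fixed points.

### 3.3 General cones

For cones that are not Higgs branches we do not prove (1.2). Independence of the resolution, however, holds in general.

**Theorem 4.** *Let $X$ be an affine symplectic variety with a $\mathbb C^\times$-action that contracts it to a point and gives the symplectic form positive weight. Let $Y$ and $Y'$ be projective symplectic resolutions, both equivariant for a connected linear algebraic group $\Gamma$. Then for all $p$ and $q$,*

$$
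H^q(Y,\Omega^p)\cong H^q(Y',\Omega^p)
$$

*as $\Gamma$-equivariant $\mathbb C[X]$-modules.*

The proof is in Appendix C. Taking $\Gamma$ to be the identity component of $\mathbb C^\times\times G_H$ gives the conjecture of [3].

## 4 Examples

### 4.1 One $SO(2N)$ instanton

Take $G=SL_2$ and $M=\mathbb C^2\otimes\mathbb C^{2N}$ with $N\ge4$. Then $n_H=2N$ and $d_H=2N-3$. The Higgs branch is the centred moduli space of one $SO(2N)$ instanton, which is the closure of the minimal nilpotent orbit. It has no symplectic resolution [19], so (1.1) is not defined.

Two orbits contribute to (2.8). The zero orbit gives $\mathbb C[\operatorname{tr}\sigma^2]$, with one class at each of $q=0,2,4,\dots$. The regular orbit has dimension two and $\rho_e=2N$. Its group $K_e=\{\pm1\}$ acts trivially on $\det(M/M^e)^*$, so it gives one class, at $q=N-2$.

By (2.2), the classes with $q>d_H$ map to zero in $H(C)$. We claim that the rest inject. There is a single invariant $f=\det\phi$, so there is an exact sequence

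$$
H^{q-1}(C[f^{-1}])\to H^q(C_{\rm nil})\to H^q(C).
$$

Where $f\ne0$, the matrix $\phi$ is invertible on $M$, and $\omega(\phi x,\psi)$ is the Koszul differential of all the coordinates $x$. The $Q_0$-cohomology of $C[f^{-1}]$ therefore has $\nu_x=0$ and $\nu_\psi=2n_H$. At $R=0$ this forces $\nu_\phi+\nu_\eta=n_H$, so that $q=\nu_\sigma+d_H\ge d_H$. Hence the $R=0$ part of $H^{q-1}(C[f^{-1}])$ vanishes for $q\le d_H$, which proves the claim.

Now add the free hypermultiplet describing the position of the instanton. This tensors $\mathcal B$ with $\Omega^\bullet(\mathbb C^2)$. It leaves the $R=0$ part unchanged and raises $d_H$ to $2N-2$. By (3.2), the $1/2$-BPS spectrum is

$$
S(2,2)\oplus S(4,4)\oplus\dots\oplus S(2N-2,2N-2)\ \oplus\ S(N,N).
$$

The labels are the degrees of the Casimirs of $\mathfrak{so}(2N)$. These are the expected generators of the chiral primaries of the $(2,0)$ theory of type $D_N$ [20]. The Pfaffian comes from the regular nilpotent orbit of the gauge group.

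### 4.2 The cotangent bundle of a flag variety

This example shows that the spectrum contains more than the index. Let $Y$ be the cotangent bundle of the full flag variety of $\mathbb C^3$, a quiver variety with $d_H=3$. The multiplets $S(3,1)$ and $SS(0,1,1)$ contribute $+\mathcal I_{3,1}$ and $-\mathcal I_{3,1}$, so the index sees only the difference of their multiplicities. Reading off weights in (3.1) gives them separately:

$$
N^{(3,1)}=H^0(Y,\Omega^2)_{R=2}\big/\mathbb C\omega,\qquad N^{(0,1,1)}=H^1(Y,\Omega^1)_{R=2}.
$$

Let $A:Y\to\mathfrak{sl}_3$ be the flavour moment map. The matrix of two-forms $\mathrm dA\wedge\mathrm dA$ is non-zero, because the six-dimensional tangent space to the regular nilpotent orbit is not abelian. For an ample line bundle $\mathcal L$, the matrix of classes $A\,c_1(\mathcal L)$ is also non-zero. To see this, restrict it to a projective line in the fibre over a point of the minimal orbit.

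Both multiplicity spaces therefore contain the adjoint representation of $SL_3$. These two copies cancel in the fully refined index.

### 4.3 A scaling action that violates unitarity

Let $Y=T^*\mathbb P^3$. Here $G=\mathbb C^\times$ acts on coordinates $u_1,\dots,u_4$ with charge $1$ and on $v_1,\dots,v_4$ with charge $-1$. Define a grading $R'$ by giving $u$ the weights $(0,0,1,1)$ and $v$ the weights $(2,2,1,1)$. The symplectic form has weight two and every $u_iv_j$ has positive weight. So $R'$ also makes $Y$ a conical symplectic resolution.

Let $\xi$ be the vector field generating $G$. The form

$$
\iota_\xi(\mathrm du_1\,\mathrm du_2\,\mathrm dv_3\,\mathrm dv_4)
$$

descends to a non-zero holomorphic three-form on $Y$. It has $R'=2<p-q=3$, whereas its true charge is $R=4$. Thus (1.2) depends on using the R-symmetry of the hyperKähler cone.

## A Superalgebra details

*Proof of Lemma 1.* Necessity follows from Theorem 1 and (2.1). For sufficiency, consider the eigenspace $\mathbb M=-m$. If it is non-zero then $m\ge0$. Every vector in it generates a finite-dimensional representation on which the even subalgebra acts semisimply.

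We use the following facts about $\mathfrak{sl}(1|2)$ [21]. Its finite-dimensional irreducible representations are labelled by the lowest $\mathbb T$-eigenvalue $t$ and the spin $n/2$ of that eigenspace. Such a representation is *typical* unless $t=n$ or $t=-n-2$. A typical one has the second character in (2.1). It splits off as a direct summand whenever it is a composition factor of a finite-dimensional representation that is semisimple over the even subalgebra.

By (2.2), every composition factor has $n\le m\le t$. A typical factor contains spin $(n+1)/2$, so it has $n<m$. The only possible atypical factor is $\mathsf V_{m,m}$.

After splitting off the typical factors, we are left with an iterated extension of copies of $\mathsf V_{m,m}$. Decompose its $\mathbb T=m$ eigenspace into irreducible $\mathfrak{sl}_2$-modules. Each generates a subrepresentation with exactly one composition factor, so the extension splits.

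The eigenspace $\mathbb M=-m$ is therefore a direct sum of copies of $\mathsf V_{m,m}$ and of $\mathsf V_{t,n}$ with $t\ge m>n$. Each of these occurs exactly once in Theorem 1 for the given $m$. Their characters are linearly independent, so the weights determine the multiplicities. ∎

*Proof of Lemma 2.* Let $\Lambda_\omega$ be contraction with the bivector dual to $\omega$, normalised by $[\omega\wedge,\Lambda_\omega]=\nu_\psi-n_H$. Define

$$
L_+=\omega\wedge+\ \sigma\cdot\partial_\phi,\qquad L_-=\Lambda_\omega+\phi\cdot\partial_\sigma,
$$

$$
\mathrm d=\psi\cdot\partial_x+\eta\cdot\partial_\phi,\qquad \iota_R=x\cdot\partial_\psi-2\phi\cdot\partial_\eta.
$$

These commute with $G\times G_H$ and preserve $q$. The operators $L_\pm,\mathbb N$ form an $\mathfrak{sl}_2$ that commutes with $\mathbb T$. The $(\mathbb N,\mathbb T)$-charges of $\mathrm d$ and $\iota_R$ are $(1,-1)$ and $(-1,1)$, and

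$$
[L_+,\mathrm d]=[L_-,\iota_R]=0,\qquad \mathrm d^2=\iota_R^2=0,\qquad\{\mathrm d,\iota_R\}=R=\mathbb T+\mathbb N.
$$

The graded pieces of $C$ are finite-dimensional. So $\mathrm d$ is the top of a doublet of operators, and $\iota_R$ is the bottom of another. Applying $L_\pm$ to the displayed relations gives all the remaining anticommutators, which are those of $\mathfrak{sl}(1|2)$.

It remains to consider $Q$. The anticommutator $\{\mathrm d,Q\}$ is the Lie derivative along $\sigma$, which vanishes on invariants. We have $\{\iota_R,Q\}=0$ because $W$ has $R=0$. Finally,

$$
[L_+,Q]=-\iota_\sigma\omega+\langle\mathrm d\mu,\sigma\rangle+[\sigma,\sigma]\cdot\partial_\eta=0.
$$

Thus $Q$ is a highest weight vector of weight zero, and so it commutes with $L_-$ as well. ∎

## B Unstable strata

We prove Lemma 3. Let $\Sigma$ have codimension $s$ and normal bundle $N_\Sigma$, and let $\mathfrak n$ be the nilradical of $\mathfrak p$. In this appendix, weights refer to $\lambda$. The bundle $N_\Sigma|_F$ is a quotient of $V_-$, so its weights are negative.

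**Step 1: reduction to $F$.** Let $E$ be an equivariant vector bundle on $\Sigma$. By (3.3), the $G$-equivariant cohomology of $E\otimes\mathcal K_\Sigma$ is the $P$-equivariant cohomology of $E\otimes\mathbb C[\mathfrak p]\otimes\Omega^\bullet$ on $F\times V_+$. To compute it, tensor with the Lie algebra cochains $\Lambda\mathfrak n^*$, push forward to $F$, and take $G_\lambda$-invariant hypercohomology.

The cocharacter $\lambda$ is central in $G_\lambda$ and acts trivially on $F$, so only weight zero contributes. The weights of $\mathfrak n^*$ and $V_+^*$ are negative. Consequently:

- the cohomology vanishes if all weights of $E|_F$ are negative;
- restriction $H_G(\Sigma)\to H_{G_\lambda}(F)$ is an isomorphism.

**Step 2: the Gysin map.** Let $w_1,\dots,w_s$ be local equations for $\Sigma$. Define a map to the local cohomology sheaf by

$$
\gamma:\mathcal K_\Sigma\to\mathcal H^s_\Sigma(\mathcal K_U),\qquad \alpha\mapsto\alpha\wedge\frac{\mathrm dw_1\cdots\mathrm dw_s}{w_1\cdots w_s}.
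$$

It is independent of the equations and of the extension of $\alpha$ to $U$. It commutes with $\mathrm dW\wedge$. It commutes with $\iota_\sigma$ because each $\iota_\sigma\mathrm dw_i$ vanishes on $\Sigma$.

Filter the target by (2.9), and then by the number of conormal one-forms. The quotients are $\Lambda^aN_\Sigma\otimes\operatorname{Sym}^lN_\Sigma\otimes\mathcal K_\Sigma$, and $\gamma$ is the inclusion of the term $a=l=0$. All other terms have zero cohomology by Step 1. So the cohomology with supports is

$$
H_{G,\Sigma}(U)\cong H_G(\Sigma)\cong H_{G_\lambda}(F),\tag{B.1}
$$

up to a shift of degree by $2s$.

**Step 3: flat directions.** Choose a $G_\lambda$-invariant splitting $\mathfrak g_\lambda=\mathbb C\lambda\oplus\mathfrak g'$. Let $\sigma_\lambda,\phi_\lambda$ be the components of $\sigma,\phi$ along $\lambda$. The group $G_\lambda$ fixes this line, so semistability in $V_0$ does not depend on $\phi_\lambda$, and $F=F'\times\mathbb C$. Since $\lambda$ acts trivially on $V_0$, the differential on $F$ involves none of $\sigma_\lambda,\phi_\lambda,\mathrm d\phi_\lambda$. Therefore

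$$
H_{G_\lambda}(F)=H'\otimes\mathbb C[\sigma_\lambda,\phi_\lambda]\otimes\Lambda[\mathrm d\phi_\lambda]\tag{B.2}
$$

for some $H'$.

The function $\phi_\lambda$ vanishes on nilpotent elements of $\mathfrak g_\lambda$. A power of it thus lies in the ideal of $\mathbb C[\mathfrak g_\lambda]^{G_\lambda}$ generated by the $f_i$. A torsion element is then killed by a power of $\phi_\lambda$, and so is zero by (B.2).

**Step 4: injectivity.** By the long exact sequence for cohomology with supports, it remains to show that $H_{G,\Sigma}(U)\to H_G(U)$ is injective. We show that its composite with restriction to $H_{G_\lambda}(F)$ is injective.

Let $D=F\times V_-$. Every point of $D$ flows into $F$ under $\lambda(t)$ as $t\to\infty$, so $D\subset U$. The variety $D$ is transverse to $\Sigma$ along $F$, and hence everywhere by the same flow. So $\gamma$ commutes with restriction to $D$. Taking weight zero as in Step 1, the restrictions

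$$
H_{G_\lambda}(D)\to H_{G_\lambda}(D\cap\Sigma)\to H_{G_\lambda}(F)
$$

are isomorphisms. Every class on $D\cap\Sigma$ therefore extends to a class $\beta$ on $D$, and its Gysin image is $\beta\cdot\gamma(1)$. Under (B.1), our composite is thus multiplication by the Euler class $\varepsilon=\gamma(1)|_F$. This is a class of degree $2s$ in the cohomology with $W=0$, over which the twisted cohomology is a module.

The class $\varepsilon$ is a polynomial of degree at most $s$ in $\sigma_\lambda$, and the coefficient of $\sigma_\lambda^s$ is a function on $F$. To evaluate it at $z\in F$, restrict to the subgroup $\lambda$ and to a $\lambda$-stable linear slice to $\Sigma$ through $z$. For a coordinate $w$ on a line of weight $b$ we have $\iota_\sigma(\mathrm dw/w)=b\,\sigma_\lambda$. So, up to an overall sign, the coefficient is the product of the weights of $N_\Sigma$. This is a non-zero constant. By (B.2), multiplication by $\varepsilon$ is injective.

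Finally, all these maps come from maps of complexes that are linear over the $f_i$, and the Čech complex is bounded and flat. Tensoring with it preserves the isomorphisms and the free factor $\mathbb C[\sigma_\lambda]$. Steps 1, 2 and 4 therefore hold for $H^{\rm nil}$ as well. ∎

## C Wall crossing

We prove Theorem 4. For quiver varieties the equality of indices is due to [5], and we claim no novelty for the use of Hodge modules here.

We need Namikawa's description of Poisson deformations [22]. The cone has a universal Poisson deformation $\mathcal X\to B$. A projective symplectic resolution $\pi:Y\to X$ extends to a smooth family $\mathcal Y\to H^2(Y,\mathbb C)$. There are a finite surjection $H^2(Y,\mathbb C)\to B$ and a projective morphism

$$
\mathcal Y\to\mathcal X\times_BH^2(Y,\mathbb C),
$$

which is $\pi$ over the origin and an isomorphism over a general point. All these maps are $\mathbb C^\times$-equivariant, with positive weights on the bases.

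Choose general points of $H^2(Y,\mathbb C)$ and $H^2(Y',\mathbb C)$ with the same image in $B$. Their $\mathbb C^\times$-orbit maps extend to the affine line. Pulling back gives two smooth families over the line, each projective over the same deformation of $X$. Both are isomorphic to that deformation away from the origin.

We now use Saito's mixed Hodge modules [23]. Nearby cycles form an exact functor which commutes with projective direct images and depends only on the punctured family. For a smooth family they take the constant Hodge module to the constant Hodge module of the central fibre. Hence

$$
\pi_*\mathbb Q^H_Y[2d_H]\cong\pi'_*\mathbb Q^H_{Y'}[2d_H],
$$

and each side is a single Hodge module.

Embed $X$ in a representation of $\Gamma$. We obtain an isomorphism of the underlying filtered $\mathcal D$-modules $\mathcal M\cong\mathcal M'$. Both are direct images of structure sheaves under equivariant maps. They are therefore $\Gamma$-equivariant, and the Lie algebra of $\Gamma$ acts on them through its vector fields in $\mathcal D$. As $\Gamma$ is connected, any $\mathcal D$-linear isomorphism between them is equivariant.

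Saito's strictness theorem for projective direct images gives a natural isomorphism

$$
\operatorname{gr}^F_{-p}\operatorname{DR}(\mathcal M)\cong \mathbf R\pi_*\Omega^p_Y[2d_H-p],
$$

and similarly for $Y'$. By naturality these are equivariant. Since $X$ is affine, taking cohomology proves the theorem. ∎
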